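\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\partial}
\newcommand{\src}{\mathbf{in}}
\newcommand{\snk}{\mathbf{out}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Graph formula on an endomorphism bundle]
{A short proof of the graph formula for the star product on an endomorphism bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karabegov's graph-theoretic formula for the star product with separation of variables on the endomorphism bundle of a holomorphic Hermitian vector bundle over a pseudo-K\"ahler manifold. The proof takes place at one point and uses two operations on graphs, merging vertices and deleting one edge. The coefficients of the formula come from a geometric series. Gammelgaard's scalar formula is not assumed and is obtained along the way.
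\end{abstract}
\maketitle

\section{Introduction}

A star product on a Poisson manifold $M$ deforms the multiplication of functions into an associative product on $C^\infty(M)[[\nu]]$,
\begin{equation}\label{E:star}
   f \ast h = fh + \sum_{r \geq 1} \nu^r C_r(f,h).
\end{equation}
Here the $C_r$ are bidifferential operators, $C_1(f,h) - C_1(h,f) = i\{f,h\}$, and the constant function $1$ remains the unit. The notion goes back to \cite{BFFLS}. On a pseudo-K\"ahler manifold one singles out the star products with separation of variables, which were constructed in \cite{K96} and \cite{BW} and classified in \cite{K96}.

Following Kontsevich \cite{Ko}, explicit formulas for star products are often written as sums over graphs. In the K\"ahler setting a formula for a non-normalized product was found by Reshetikhin and Takhtajan \cite{RT}. Gammelgaard \cite{G} then expressed every star product with separation of variables as a sum over acyclic graphs. He verified the associativity of this sum by analyzing fusions of graphs with additional structure. Karabegov \cite{K13} gave a second proof by inverting an operator on a formal Fock space, and Xu \cite{Xu} treated the Berezin-Toeplitz case by inverting the Berezin transform.

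Products with separation of variables on endomorphism bundles were obtained by Fedosov's method in \cite{NW}; see \cite{Y} for a categorical version. In \cite{K14} Karabegov constructed such a product $\ast_u$ directly from a scalar product $\ast$ and a Hermitian metric $u$, and extended Gammelgaard's formula to it. His proof, the only one known to us, has four stages. The coefficients of $\ast_u$ are shown to form the inverse of an infinite matrix. Both matrices are realized as operators on a Fock space, using the theorem that $\ast$ is natural. A composition formula for such operators is obtained by comparing concatenations and partitions of graphs. Finally, the coefficients of the graphs are found from an ansatz and a triangular linear system.

In this paper we prove the formula of \cite{K14} in full generality without any of these stages. We show that the value of $f_1 \ast \dots \ast f_n$ at a point is a sum over acyclic graphs with $n$ ordered marked vertices (Theorem \ref{T:iter}). Because $\ast$ is already known to be associative, this has to be checked only for left multiplication by generators of the algebra of jets, where it amounts to following a single edge. The product $\ast_u$ is a triple $\ast$-product whose middle factor is the $\ast$-inverse of the metric. Expanding this inverse in a geometric series gives the formula together with its coefficients (Theorem~\ref{T:main}). The only fact about quantization that we quote is the description of $\ast$ in Section \ref{S:sep}, which is needed to state the theorem.

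Several ingredients are borrowed. The product $\ast_u$, the series $Q$ and $H$, and the contents of Section \ref{S:end} are from \cite{K14}; we include the short proofs. Sums over graphs with several numbered external vertices were introduced in \cite{G}, where the triple product of functions is expressed in this way (see \cite{HR} for related sums in field theory). The exchange of a marked and an unmarked vertex in Lemma \ref{L:edge} is a variant of the device by which Gammelgaard computes the parameterizing form of his product.

\section{Star products with separation of variables}\label{S:sep}

Let $(M,\omega_{-1})$ be a pseudo-K\"ahler manifold of complex dimension $m$. In holomorphic coordinates we write $\p_k = \p/\p z^k$, $\p_{\bar l} = \p/\p \bar z^l$, and $\p_K = \p_{k_1}\cdots\p_{k_p}$ for a tensor index $K = k_1\dots k_p$ of length $|K|=p$. The notation $\p_{\bar L}$ is similar. Repeated indices are summed.

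The product (\ref{E:star}) has separation of variables if, for $r \geq 1$, $C_r(f,h)$ is locally a finite linear combination of the expressions $(\p_{\bar L} f)(\p_K h)$ with $|K|,|\bar L| \geq 1$ and smooth coefficients. In particular,
\begin{equation}\label{E:sep}
   a \ast h = ah \quad \text{and} \quad h \ast b = hb
\end{equation}
for holomorphic $a$ and antiholomorphic $b$. By \cite{K96}, these products correspond bijectively to the formal closed $(1,1)$-forms $\omega = \sum_{r \geq -1} \nu^r \omega_r$ with leading term $\nu^{-1}\omega_{-1}$. The product corresponding to $\omega$ is the one that satisfies
\begin{equation}\label{E:phi}
   (\p_k \Phi) \ast h = (\p_k \Phi) h + \p_k h
\end{equation}
whenever $\Phi = \sum_{r \geq -1}\nu^r \Phi_r$ is a local potential, $\omega = i\p\bar\p\Phi$. We fix such a product. The matrix $g_{k\bar l} = \p_k\p_{\bar l}\Phi_{-1}$ is invertible, and its inverse is denoted by $g^{\bar l k}$.

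The product $\ast$ extends to matrix-valued functions by the row-by-column rule, and (\ref{E:sep}) and (\ref{E:phi}) remain valid. Scalars are identified with scalar matrices. Juxtaposition always denotes the pointwise product.

\section{Quantization of an endomorphism bundle}\label{S:end}

Let $E$ be a holomorphic Hermitian vector bundle of rank $d$ on $M$. In a holomorphic trivialization the metric is an invertible matrix-valued function $u$, with pointwise inverse $\tilde u$, and a section of $\End(E^\ast)$ is a matrix-valued function $f$. A change of trivialization replaces them by
\begin{equation}\label{E:gauge}
   u' = aub, \qquad f' = afa^{-1},
\end{equation}
where $a$ and $b$ are invertible, $a$ is holomorphic, and $b$ is antiholomorphic. The iterated covariant derivatives for the canonical connection are
\begin{equation}\label{E:nabla}
   \nabla_K f = u \left(\p_K(\tilde u f u)\right)\tilde u, \qquad \nabla_{\bar L} f = \p_{\bar L} f.
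\end{equation}
We call $f$ antiholomorphic as a section if $\tilde u f u$ has antiholomorphic entries.

Both $u \ast \tilde u$ and $\tilde u \ast u$ equal $1$ modulo $\nu$, so $u$ has a $\ast$-inverse $v$, and $v = \tilde u$ modulo $\nu$. Following \cite{K14}, we put
\begin{equation}\label{E:uprod}
   f \ast_u h = \big((fu) \ast v \ast (hu)\big)\,\tilde u.
\end{equation}

\begin{lemma}\label{L:gauge}
Under any substitution (\ref{E:gauge}), $f' \ast_{u'} h' = a (f \ast_u h) a^{-1}$.
\end{lemma}
\begin{proof}
By (\ref{E:sep}), $aXb = a \ast X \ast b$ for every $X$, and $a^{-1}, b^{-1}$ are also the $\ast$-inverses of $a,b$. Hence $f'u' = a \ast (fu) \ast b$, the same holds for $h$, and the $\ast$-inverse of $u'$ is $v' = b^{-1} \ast v \ast a^{-1}$. Therefore
\[
   (f'u') \ast v' \ast (h'u') = a \big((fu) \ast v \ast (hu)\big) b.
\]
Multiply this on the right by $\tilde u' = b^{-1}\tilde u a^{-1}$.
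\end{proof}

\begin{proposition}\label{P:product}
Formula (\ref{E:uprod}) defines a global associative product of the form (\ref{E:star}) on $C^\infty(\End(E^\ast))[[\nu]]$, which is locally isomorphic to the matrix product $\ast$ by a formal differential operator. If the section $f$ is holomorphic or the section $h$ is antiholomorphic, then $f \ast_u h = fh$.
\end{proposition}
\begin{proof}
The product is global by Lemma \ref{L:gauge}. The formal differential operator $Tf = (fu)\ast v$ is the identity modulo $\nu$, and $T(f \ast_u h) = Tf \ast Th$. This gives the first assertion. For the second, substitute in (\ref{E:uprod}) the equality $fu = f \ast u$ or $hu = u \ast (\tilde u h u)$, respectively, and use (\ref{E:sep}).
\end{proof}

\section{Jets and formal Calabi functions}\label{S:jets}

Fix a point of a coordinate chart and translate it to the origin. From now on $g_{k\bar l}$ and $g^{\bar l k}$ denote constants, the values at this point. We replace all functions, including the coefficients of the operators $C_r$, by their Taylor series. This gives a product $\ast$ on
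\[
   \J = \Mat_d\big(\C[[z,\bar z,\nu]]\big).
\]
It is associative and satisfies (\ref{E:phi}), since every formal series is the Taylor series of a smooth function. An element of $\J$ is called holomorphic if it does not involve $\bar z$, and antiholomorphic if it does not involve $z$. Then (\ref{E:sep}) and Lemma \ref{L:gauge} hold in $\J$ for the same reasons as before. We write $f(0)$ for the value of $f$ at $z = \bar z = 0$.

The formal Calabi functions of $\omega$ and $E$ are the series $D$ and $H$ given by
\begin{gather*}
   D = \Phi(z,\bar z) - \Phi(z,0) - \Phi(0,\bar z) + \Phi(0,0),\\
   H = \log Q, \qquad Q = u(0,0)\,\tilde u(z,0)\, u(z,\bar z)\, \tilde u(0,\bar z),
\end{gather*}
where the logarithm is pointwise. Write
\[
   D = \frac{1}{\nu} g_{k\bar l} z^k \bar z^l + \Psi, \qquad \Psi = \sum_{r \geq -1}\nu^r \Psi_r.
\]
The series $\Psi$, $Q-1$, and $H$ vanish both for $z=0$ and for $\bar z=0$, and $\Psi_{-1}$ has no terms of degree less than three. As $\p_k\Phi - \p_k D$ is holomorphic, (\ref{E:sep}) and (\ref{E:phi}) give
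\begin{equation}\label{E:D}
   (\p_k D) \ast h = (\p_k D) h + \p_k h.
\end{equation}

For sections $f,h$ of $\End(E^\ast)$, let $\hat f$ be the antiholomorphic series and $\hat h$ the holomorphic series determined by
\[
   \p_{\bar L}\hat f(0) = \nabla_{\bar L} f(0), \qquad \p_K \hat h(0) = \nabla_K h(0).
\]

\begin{lemma}\label{L:normal}
If $V \in \J$ is the $\ast$-inverse of $Q$, then
\[
   (f \ast_u h)(0) = (\hat f \ast V \ast \hat h)(0).
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{L:gauge} with $a = u(0,0)\tilde u(z,0)$ and $b = \tilde u(0,\bar z)$. Then $u' = Q$ and $a(0) = Q(0) = 1$, so that
\[
   (f \ast_u h)(0) = \big((f'Q) \ast V \ast (h'Q)\big)(0).
\]
By separation of variables, $(A \ast B)(0)$ depends only on $A(0,\bar z)$ and $B(z,0)$. We may thus replace the first factor by $(f'Q)(0,\bar z) = f(0,\bar z)$ and the last one by $(h'Q)(z,0) = a\,h(z,0)\,a^{-1}$. By (\ref{E:nabla}), these series are $\hat f$ and $\hat h$.
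\end{proof}

\section{Feynman graphs with marked vertices}\label{S:graphs}

By a graph we mean a finite directed multigraph with $n \geq 1$ {\it marked} vertices, numbered $1,\dots,n$. The other vertices are called {\it regular}, and each of them carries an integer weight $r \geq -1$. Isomorphisms act on vertices and edges and preserve the numbers and the weights. All paths and cycles are directed and have positive length. A graph is {\it ordered} if it has no cycles and every path between two marked vertices leads from the smaller number to the larger one. Let $\G_n$ be the set of isomorphism classes of ordered graphs with $n$ marked vertices.

For any graph $\Gamma$ and $f_1,\dots,f_n \in \J$ we define the {\it amplitude} $\Gamma(f_1,\dots,f_n)$ as follows. Label the $i$th marked vertex by $f_i$ and each regular vertex of weight $r$ by the scalar series $-\nu^r\Psi_r$. Write the label of a vertex $w$ in its own copy $z_w,\bar z_w$ of the variables, and multiply all labels, keeping the order $f_1,\dots,f_n$. For each edge $w \to w'$ apply the operator
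\[
   \nu g^{\bar l k}\frac{\p}{\p \bar z_w^l}\frac{\p}{\p z_{w'}^k}.
\]
Then set all the variables $z_w, \bar z_w$ equal to zero. We put
\begin{equation}\label{E:bracket}
   \langle f_1,\dots,f_n\rangle = \sum_{[\Gamma]\in\G_n}\frac{\Gamma(f_1,\dots,f_n)}{|\Aut(\Gamma)|}.
\end{equation}

By the properties of $\Psi$, the amplitude is zero unless
\begin{itemize}
\item[(A)] every regular vertex has an incoming and an outgoing edge, and every regular vertex of weight $-1$ has degree at least three.
\end{itemize}
A graph with $e$ edges that satisfies (A) has at most $e$ regular vertices, of which at most $2e/3$ have weight $-1$. Its amplitude is divisible by $\nu^W$, where
\begin{equation}\label{E:order}
   W = e + (\text{the sum of the weights}) \geq e/3.
\end{equation}
Only finitely many such graphs have a given value of $W$. Thus (\ref{E:bracket}) is a well defined $\C[[\nu]]$-multilinear expression with values in $\Mat_d(\C[[\nu]])$, and each of its coefficients depends on finitely many Taylor coefficients of the arguments.

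In an ordered graph satisfying (A), every edge can be extended in both directions to a path between marked vertices. Hence the first marked vertex has no incoming edges, the last one has no outgoing edges, and for $n=1$ there are no edges at all. In particular, $\langle f\rangle = f(0)$.

\begin{lemma}\label{L:merge}
Divide the list $f_1,\dots,f_n$ into nonempty blocks of consecutive terms, and let $F_1,\dots,F_p$ be the pointwise products over the blocks. Then $\langle F_1,\dots,F_p\rangle$ is the part of the sum (\ref{E:bracket}) over the graphs in which no path joins two marked vertices of the same block.
\end{lemma}
\begin{proof}
A graph $\Gamma$ with $R$ regular vertices and $e$ edges gives rise to $R!\,e!/|\Aut(\Gamma)|$ distinct graphs whose regular vertices and edges are numbered. We may therefore sum over numbered graphs, with the factor $1/(R!\,e!)$. For a numbered graph $\Gamma$ let $\bar\Gamma$ be obtained by merging each block into one vertex. This does not change $R$ or $e$. By the Leibniz rule, for every numbered graph $\Gamma'$ with $p$ marked vertices,
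\[
   \Gamma'(F_1,\dots,F_p) = \sum_{\Gamma:\ \bar\Gamma = \Gamma'}\Gamma(f_1,\dots,f_n).
\]
It remains to determine when $\bar\Gamma$ is ordered. Call a path a link if its ends are marked and its other vertices are regular. A graph is ordered if and only if it has no cycle of regular vertices and every link increases the number. Merging affects neither these cycles nor the set of links. So $\bar\Gamma$ is ordered if and only if $\Gamma$ has no cycle of regular vertices and each of its links goes from a block to a strictly later block. This means exactly that $\Gamma$ is ordered and no path joins two vertices of one block.
\end{proof}

\section{A formula for an iterated star product}\label{S:iter}

In this section the dots on either side of the displayed arguments stand for arbitrary, possibly empty, lists of elements of $\J$. We refer to marked vertices by their labels.

\begin{lemma}\label{L:edge}
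If $F \in \J$ is holomorphic or $F = \nu\p_k D$, then for all $h \in \J$
\begin{equation}\label{E:contract}
   \langle \dots,F,h,\dots\rangle = \langle \dots,F \ast h,\dots\rangle.
\end{equation}
\end{lemma}
\begin{proof}
For any $F \in \J$, let $P(F)$ be the part of the left-hand side that comes from the graphs with a path from $F$ to $h$. By Lemma \ref{L:merge},
\[
   \langle \dots,F,h,\dots\rangle = \langle \dots,Fh,\dots\rangle + P(F).
\]
If $F$ is holomorphic, an edge leaving $F$ annihilates it. Then $P(F)=0$, and (\ref{E:contract}) follows from (\ref{E:sep}). Since $\nu\p_k D = g_{k\bar l}\bar z^l + \nu\p_k\Psi$, the other case will follow from (\ref{E:D}) once we show that
\begin{equation}\label{E:edge}
   P(g_{k\bar l}\bar z^l) = \langle \dots,\nu\p_k h,\dots\rangle - P(\nu\p_k\Psi).
\end{equation}

Let $s$ be the vertex labelled by $g_{k\bar l}\bar z^l$. The amplitude is zero unless $s$ is incident to exactly one edge, and this edge is outgoing, say $s \to w$. The vertex $s$ and its edge then act as $\nu\p_k$ on the label of $w$. There is a path from $s$ to the next marked vertex $h$, so either $w=h$, or $w$ is a regular vertex with a path to $h$. We delete $s$ together with its edge.

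If $w = h$, what remains is an arbitrary ordered graph for the list $(\dots,\nu\p_k h,\dots)$.

If $w$ is regular of weight $r$, we mark it and give it the number of $s$ and the label $-\nu^{r+1}\p_k\Psi_r$. The new graph is ordered. Indeed, a path from $w$ to an earlier marked vertex would extend to a forbidden path starting at $s$, and a path to $w$ from $h$ or from a later marked vertex would extend to a forbidden path ending at $h$. Conversely, take any ordered graph with a path from the marked vertex $w$ in this position to $h$. Make $w$ regular of weight $r$ and attach a new marked vertex $s$ in its place by one edge $s \to w$. The result is ordered, because no path enters $s$, and $s$ reaches the same marked vertices as $w$.

In both cases we have a bijection of isomorphism classes which preserves the amplitudes. It also preserves the automorphism groups, since an automorphism fixes $s$, and hence its edge and $w$. The first case gives the first term in (\ref{E:edge}). The second case, summed over $r$, gives the second term.
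\end{proof}

\begin{theorem}\label{T:iter}
For all $f_1,\dots,f_n \in \J$,
\[
   (f_1 \ast \dots \ast f_n)(0) = \langle f_1,\dots,f_n\rangle.
\]
\end{theorem}
\begin{proof}
Since $\langle f\rangle = f(0)$, it suffices to prove (\ref{E:contract}) for all $F \in \J$. Let $S$ be the set of those $F$ for which (\ref{E:contract}) holds with any $h$ and any surrounding lists. It is closed under $\ast$, because for $F,F' \in S$
\begin{align*}
   \langle \dots,F \ast F',h,\dots\rangle &= \langle \dots,F,F',h,\dots\rangle\\
   &= \langle \dots,F,F' \ast h,\dots\rangle = \langle \dots,F \ast F' \ast h,\dots\rangle.
\end{align*}
By Lemma \ref{L:edge}, $S$ contains the products $a \ast (\nu\p_{k_1}D) \ast \dots \ast (\nu\p_{k_p}D)$, where $p \geq 0$ and $a \in \Mat_d(\C[z])$. Modulo $\nu$ they are equal to
\begin{equation}\label{E:monomials}
   a\,\xi_{k_1}\cdots\xi_{k_p}, \qquad \text{where } \xi_k = g_{k\bar l}\bar z^l + \p_k\Psi_{-1}.
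\end{equation}
The matrix $g_{k\bar l}$ is invertible and $\p_k\Psi_{-1}$ vanishes to second order, so $z^k,\xi_k$ are formal coordinates. Thus the elements (\ref{E:monomials}) span $\Mat_d(\C[[z,\bar z]])$ modulo any power of the ideal $(z,\bar z)$.

Fix $h$ and the surrounding lists, and let $\delta(F)$ be the difference of the two sides of (\ref{E:contract}). Suppose that $\delta \neq 0$, and let $\nu^N$ be the highest power of $\nu$ that divides all its values. The coefficient of $\nu^N$ in $\delta(F)$ is then a nonzero linear function of $F|_{\nu=0}$, and it depends on finitely many Taylor coefficients. But it vanishes on the elements (\ref{E:monomials}), which is a contradiction.
\end{proof}

\section{The graph formula for the product $\ast_u$}\label{S:main}

We now describe the graphs and tensors of \cite{K14}. In a graph from $\G_{k+2}$, $k \geq 0$, denote the marked vertices, from first to last, by
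\[
   \src,\ s_k,\ \dots,\ s_1,\ \snk,
\]
and call $s_k,\dots,s_1$ {\it special}. The set $\M$ consists of the classes of all such graphs that satisfy (A) and in which every special vertex has an incoming and an outgoing edge. As noted in Section \ref{S:graphs}, $\src$ is then a source and $\snk$ is a sink. Let $R(\Gamma)$ be the number of regular vertices of $\Gamma$.

The matrix-valued tensor $\Gamma^{\bar L K}$ of a graph from $\M$ is defined at the origin as follows. Each edge carries $\nu g^{\bar l k}$, with $\bar l$ at the tail and $k$ at the head. A vertex whose incoming and outgoing edges have the indices $I$ and $\bar J$ carries $\nu^r\p_I\p_{\bar J}\Phi_r(0)$ if it is regular of weight $r$, and $\p_I\p_{\bar J}H(0)$ if it is special. The matrices are multiplied in the order $s_k,\dots,s_1$, and the indices at these vertices are contracted. The free indices $\bar L$ at $\src$ and $K$ at $\snk$ are symmetrized separately. The derivatives of $\Phi_r$ allowed by (A) coincide with those of $\Psi_r$, so that at the origin
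\begin{equation}\label{E:tensor}
   \Gamma(\hat f,H,\dots,H,\hat h) = (-1)^{R(\Gamma)}\,(\nabla_{\bar L}f)\,\Gamma^{\bar L K}\,(\nabla_K h).
\end{equation}
For the graphs from $\G_{k+2}$ that are not from $\M$ the left-hand side is zero.

\begin{theorem}[Karabegov \cite{K14}]\label{T:main}
The product $\ast_u$ is given locally by
\begin{equation}\label{E:main}
   f \ast_u h = (\nabla_{\bar L}f)\Bigg(\sum_{[\Gamma]\in\M}\frac{c(\Gamma)}{|\Aut(\Gamma)|}\,\Gamma^{\bar L K}\Bigg)(\nabla_K h),
\end{equation}
where
\begin{equation}\label{E:c}
   c(\Gamma) = (-1)^{R(\Gamma)}\sum \frac{(-1)^n}{b_1!\cdots b_n!}.
\end{equation}
The last sum runs over the divisions of the list $s_k,\dots,s_1$ into any number $n$ of blocks of consecutive vertices, of sizes $b_1,\dots,b_n \geq 1$, such that no path joins two vertices of the same block. For $k=0$ it equals $1$.
\end{theorem}
\begin{proof}
We verify (\ref{E:main}) at the origin, which was an arbitrary point. Put $X = 1-Q$. Iterating the equality $V = 1 + X \ast V$ and using Lemma \ref{L:normal} and Theorem \ref{T:iter}, we get for every $N$
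\[
   (f \ast_u h)(0) = \sum_{n<N}\langle \hat f,\underbrace{X,\dots,X}_{n},\hat h\rangle + \langle \hat f,\underbrace{X,\dots,X}_{N},V,\hat h\rangle.
\]
A vertex labelled by $X$ must have an outgoing edge. By (\ref{E:order}), the last term has order at least $N/3$ in $\nu$. Letting $N \to \infty$ and substituting $X = -\sum_{b \geq 1}H^b/b!$, we obtain
\begin{equation}\label{E:geom}
   (f \ast_u h)(0) = \sum_{n \geq 0}\ \sum_{b_1,\dots,b_n \geq 1}\frac{(-1)^n}{b_1!\cdots b_n!}\,\langle \hat f,H^{b_1},\dots,H^{b_n},\hat h\rangle.
\end{equation}
Only finitely many terms contribute to each power of $\nu$, because a vertex labelled by $H^b$ must have at least $b$ outgoing edges.

By Lemma \ref{L:merge}, the bracket in (\ref{E:geom}) is the sum of $\Gamma(\hat f,H,\dots,H,\hat h)/|\Aut(\Gamma)|$ over the ordered graphs with $b_1+\dots+b_n$ special vertices in which no path joins two vertices of the same block. Collecting the terms that contain a given graph and applying (\ref{E:tensor}) gives (\ref{E:main}) and (\ref{E:c}).
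\end{proof}

Let us check that (\ref{E:c}) is the coefficient stated in \cite[Theorem 5]{K14}. There $\Gamma_i$ is the graph that retains, besides $\src$ and $\snk$, the vertices $s_i,\dots,s_1$ and the regular vertices reachable from them. The edges that come to it from the discarded vertices are reattached to $\src$. The number $l_i$ is the largest $l \leq i$ such that $s_i,\dots,s_{i-l+1}$ receive edges in $\Gamma_i$ only from $\src$. The coefficient is $(-1)^{R(\Gamma)}$ for $k=0$, and otherwise it is
\begin{equation}\label{E:cK}
   \sum_{n=1}^{k}\ \sum_{\substack{k = k_0 > \dots > k_n = 0\\ k_j - k_{j+1} \leq l_{k_j}}}\frac{(-1)^{R(\Gamma)+n}}{(k_0-k_1)!\cdots(k_{n-1}-k_n)!},
\end{equation}
where we have shifted the index $n$ by one. For $q \leq i$, the vertex $s_q$ receives an edge in $\Gamma_i$ from a vertex other than $\src$ if and only if $\Gamma$ has a path to $s_q$ from some $s_t$ with $q < t \leq i$. Hence $b \leq l_i$ if and only if no path joins two of the vertices $s_i,\dots,s_{i-b+1}$. The substitution $b_{j+1} = k_j - k_{j+1}$ therefore identifies (\ref{E:cK}) with (\ref{E:c}) term by term.

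\medskip

{\it Example.} Let $\Gamma$ have two special vertices. If there is a path from $s_2$ to $s_1$, the only allowed division is into two blocks, and $c(\Gamma) = (-1)^{R(\Gamma)}$. Otherwise a single block is allowed as well, and $c(\Gamma) = (-1)^{R(\Gamma)}/2$.

\medskip

{\it Remark.} The factorials in (\ref{E:c}) arise only from writing $Q$ as $e^H$. If the special vertices carry the derivatives of $Q-1$ instead of those of $H$, the first half of the proof shows that (\ref{E:main}) holds with the coefficient $(-1)^{R(\Gamma)+k}$ in place of $c(\Gamma)$. For the trivial line bundle with $u=1$ the graphs with special vertices do not contribute, and both versions reduce to Gammelgaard's formula, which is the case $d=1$, $n=2$ of Theorem \ref{T:iter}.

\end{document}
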